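\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wg}{\operatorname{Wg}}
\newcommand{\moeb}{\operatorname{Moeb}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}

\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
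\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}
\allowdisplaybreaks

\title[Matrix powers in the Single Ring Theorem]{Sharp bounds for the matrix powers in the Single Ring Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bA=\bU\bT\bV$, where $\bT$ is a deterministic $n\times n$ matrix and $\bU,\bV$ are independent Haar unitary matrices. Benaych-Georges estimated $\E\Tr(\bA^k(\bA^k)^*)$ and $\E[|\Tr\bA^k|^2]$ for $k\lesssim n^{1/6}$. We compute both quantities exactly and bound them, with the best possible prefactors, for all $k$ and $n$. We extend the first bound to all even Schatten norms and to the orthogonal group, still for all $k$ and $n$. We then determine the operator norm. If the squared singular values of $\bT$ are bounded, with mean $1$ and variance $v$ bounded away from $0$, then
$$\|\bA^k\|^2\ \sim\ e\,v\,k\qquad\text{for }\ 1\ll k\ll\sqrt{n/\log n},$$
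and this range is optimal for every such $\bT$.
\end{abstract}

\maketitle

\section{Introduction}

A generic $n\times n$ matrix with singular values $s_1,\ldots,s_n$ can be written $\bA=\bU\bT\bV$, where $\bT=\diag(s_1,\ldots,s_n)$ and $\bU,\bV$ are independent and Haar-distributed on the unitary group. By the Single Ring Theorem of Guionnet, Krishnapur and Zeitouni \cite{GKZ} (see also Rudelson and Vershynin \cite{RV}), under suitable assumptions its eigenvalues asymptotically fill an annulus, whose outer radius $b$ is the quadratic mean of the $s_i$'s. Guionnet and Zeitouni \cite{GZ} showed that no eigenvalue stays away from this annulus. Benaych-Georges \cite{BG} explained the value of the radius by looking at the powers of $\bA$. With $M=\max_is_i$, his main theorem states that
\begin{equation}\label{old}
\E\Tr(\bA^k(\bA^k)^*)\le C_\eps\, nk^2\Big(b^2+\frac{kM^2}{n}\Big)^k\qquad\text{when }k^6<(2-\eps)n,
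\end{equation}
together with a companion estimate for $\E[|\Tr\bA^k|^2]$. It follows that the spectral radius is at most $b+O(n^{-1/6}\log n)$ with high probability.

Free probability suggests that much more is true. For the $R$-diagonal operator $\fa$ which models $\bA$, Haagerup and Larsen \cite{HL} proved that $\|\fa^k\|=O(kb^k)$. Kemp and Speicher \cite{KS} obtained $O(\sqrt k\,b^k)$, and a theorem of Kargin \cite{Kargin} gives the limit of $\|\fa^k\|^2/(kb^{2k})$. For fixed $k$, the strong convergence theorem of Collins and Male \cite{CMale} transfers these norms to $\bA$. For growing $k$, however, \eqref{old} bounds $\|\bA^k\|^2$ only up to a factor $nk$, and only below $n^{1/6}$. Finer uniform Weingarten estimates have since been proved by Collins and Matsumoto \cite{CMat}, and Seleznova and D\"ornemann \cite{SD} have studied the Hilbert--Schmidt norm of large powers of Ginibre matrices. For a general $\bT$, we know of no published result telling up to which exponent $\bA^k$ behaves like $\fa^k$.

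We answer this question here, and the answer depends on the norm. Theorem \ref{th1} gives exact formulas for the two expectations of \cite{BG}. It shows that \eqref{old} holds for all $k$, with $C_\eps k^2$ replaced by $1$, and that the Hilbert--Schmidt norm leaves its free value when $k$ has order $\sqrt n$. Theorem \ref{th2} bounds all the moments $\E\Tr[(\bA^k(\bA^k)^*)^p]$, without restriction on $k$, $p$ or $n$, and also covers the orthogonal group. It implies a bound on $\|\bA^k\|$ with no dimensional prefactor and the optimal rate $\sqrt{\log n/n}$ for the spectral radius. It also gives the transition for the least singular value of $z-\bA$ at $|z|=b$ that is discussed in the introduction of \cite{BG}. Finally, Theorem \ref{th3} shows that the operator norm keeps its free value, constant included, for $k\ll\sqrt{n/\log n}$, and that it exceeds this value by an unbounded factor just beyond that range.

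Theorem \ref{th1} rests on the expansion of $\Tr\bA^k$ in hook characters. This expansion is a classical tool (see \cite{DE,FR}), and the identity in \eqref{exact2} is a direct consequence for which we claim no novelty. We reach the Hilbert--Schmidt norm by differentiating it. A relation of the same kind links the fidelity amplitude and the parametric form factor of Hermitian Gaussian matrices \cite{Kohler}. Theorem \ref{th2} uses the Weingarten calculus \cite{CS}, the orthogonality relations as in \cite{CMat}, and the standard reduction of a diagram by erasing its vertices of degree two (see e.g.\ \cite{FS}). The upper bound in Theorem \ref{th3} adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, including the use of concentration made in \cite{CGV}. The estimates behind Theorem \ref{th2} allow us to run this method in the variable $k^2/n$, uniformly in $k$.

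\section{Main results}

We keep the matrix $\bA=\bU\bT\bV$ of the introduction, with deterministic $s_i\ge0$, not all zero. The matrices $\bU,\bV$ are Haar unitary unless otherwise stated. Put
$$M:=\max_i s_i,\qquad b^2:=\frac1n\sum_{i=1}^ns_i^2,\qquad \ka:=\frac{M^2}{b^2},\qquad v:=\frac1{nb^4}\sum_{i=1}^ns_i^4-1,$$
so that $1\le\ka\le n$ and $0\le v\le\ka-1$. We write $\|\cdot\|$ for the operator norm, $k\wedge n$ for $\min(k,n)$, and $u_n\ll u'_n$ for $u_n/u'_n\to0$. Let $\chi_\lam(\bB)$ be the Schur polynomial of index $\lam$ in the eigenvalues of $\bB$. Given $k\ge1$, set
$$\vfi_r:=\frac{\chi_{(k-r,1^r)}(\bT^2)}{\chi_{(k-r,1^r)}(\bI)}\qquad(0\le r<k\wedge n).$$

\begin{Th}\label{th1}
For all $n,k\ge1$,
\begin{align}
\E\Tr(\bA^k(\bA^k)^*)&=\sum_{0\le r<k\wedge n}\frac{n+k-1-2r}{k}\,\vfi_r\ \le\ n\Big(b^2+\frac{(k-1)(M^2-b^2)}{2n}\Big)^k,\label{exact1}\\
\E[|\Tr\bA^k|^2]&=\sum_{0\le r<k\wedge n}\vfi_r\ \le\ (k\wedge n)\Big(b^2+\frac{(k-1)(M^2-b^2)}{2n}\Big)^k.\label{exact2}
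\end{align}
Moreover, if $k\le cn$, these two expectations, divided respectively by $nb^{2k}$ and $kb^{2k}$, are both of the form
\begin{equation}\label{sinh}
\frac{\sinh\theta}{\theta}\,\exp\Big(O\Big(\frac kn+\frac{k^3}{n^2}\Big)\Big),\qquad\theta:=\frac{vk^2}{2n}.
\end{equation}
Here $c>0$ and the implied constant depend only on an upper bound for $\ka$.
\end{Th}

\begin{rem}
Both inequalities are equalities when $\bT=\bI$, for all $k$ and $n$. When $\bT$ is a projection, $v=\ka-1$, so \eqref{sinh} shows that the denominator $2n$ cannot be replaced by $(2+\eps)n$. The second estimate of \cite[Theorem 1]{BG} is stated with a constant prefactor instead of $k\wedge n$. A factor $k$ is missing there, since $\E[|\Tr\bU^k|^2]=k\wedge n$.
\end{rem}

\begin{Th}\label{th2}
Let $\bU,\bV$ be both Haar unitary or both Haar orthogonal. There is a universal constant $C$ such that for all integers $n,k,p\ge1$,
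\begin{equation}\label{schatten}
\E\Tr[(\bA^k(\bA^k)^*)^p]\ \le\ C^p\,n\,(\ka k)^{p-1}\,b^{2kp}\exp\Big(\frac{C\ka k^2p^2}{n}\Big).
\end{equation}
\end{Th}

The factor $k^{p-1}$ is necessary, by \eqref{limitmom} below. So is the exponential factor, by \eqref{sinh} and the inequality $\Tr[(\bA^k(\bA^k)^*)^p]\ge\Tr(\bA^{kp}(\bA^{kp})^*)$.

We denote by $|\lam_{\max}(\bA)|$ the spectral radius and by $s_{\min}$ the least singular value.

\begin{cor}\label{cor}
There are universal constants $C,c>0$ for which the following holds in the setting of Theorem \ref{th2}. Let $u\ge1+\log n$ and $\eta:=\sqrt{\ka u/n}$. With probability at least $1-e^{-u}$,
\begin{equation}\label{allk}
\|\bA^k\|\le C\sqrt{\ka k}\;b^k\,e^{Ck\eta}\qquad\text{for all }k\ge1.
\end{equation}
On this event, $|\lam_{\max}(\bA)|\le be^{C\eta}$, and
$$s_{\min}(z-\bA)\ge c\,b\,\ka^{-1/2}\delta^{3/2}\qquad\text{whenever }|z|=be^\delta,\quad 2C\eta\le\delta\le1.$$
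\end{cor}

\begin{proof}
Take $b=1$ and $k_0:=\lfloor u/\eta\rfloor$, so that $1\le k_0\le\sqrt{un}\le e^u$. For $k\le k_0$, choose $p=\lceil u/(1+k\eta)\rceil$. Then $p\le2u/(k\eta)$, hence $\ka k^2p/n\le2k\eta$, and $(ne^{2u})^{1/p}\le e^{3(1+k\eta)}$. By \eqref{schatten} and Markov's inequality, the bound \eqref{allk} for this $k$ fails with probability at most $e^{-2u}$. We take a union bound over $k\le k_0$. Since $\ka k_0\le e^{2u}$ and $k_0\eta\ge u/2$, the case $k=k_0$ gives $\|\bA^{k_0}\|\le e^{C'k_0\eta}$, and submultiplicativity extends \eqref{allk} to all $k$. The last two assertions follow from Gelfand's formula and from $\|(z-\bA)^{-1}\|\le1+C\sqrt\ka\sum_{k\ge1}\sqrt k\,e^{-k\delta/2}$.
\end{proof}

In particular, $\p(|\lam_{\max}(\bA)|>be^\delta)\le e\,n\exp(-cn\delta^2/\ka)$ for all $\delta>0$, whereas the exponent in \cite{BG} has order $n^{1/6}\delta$. If $\bT$ is invertible, the corollary applied to $\bA^{-1}$ controls the inner edge of the ring. The rate $\sqrt{\log n/n}$ is attained by Ginibre matrices \cite{Rider}, and the exponent $3/2$ is that of the free model \cite{HKS}.

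We now turn to the exact size of $\|\bA^k\|$. Let $\mu:=\frac1n\sum_i\delta_{s_i^2}$. In a von Neumann algebra with a faithful tracial state, let $\fa$ be the product of a Haar unitary and of a positive element, free from it, whose square has law $\mu$.

\begin{Th}\label{th3}
Fix $\ka_0$ and suppose that $\ka\le\ka_0$.
\begin{itemize}
\item[(i)] For each $\eps>0$ there are $C,c>0$, depending only on $\eps$ and $\ka_0$, such that for all positive integers $k,p$ with $(k^2+p)p\le cn$,
$$\E\|\bA^k\|^{2p}\le Cn^2\big(\|\fa^k\|^2+\eps kb^{2k}\big)^p.$$
\end{itemize}
Let now $\bT$ and $k$ depend on $n$, and let $n\to\infty$.
\begin{itemize}
\item[(ii)] If $1\ll k\ll\sqrt{n/\log n}$, then $\dfrac{\|\bA^k\|^2}{kb^{2k}}-e\,v\to0$ in probability.
\item[(iii)] If $\sqrt{n/\log n}\ll k\le\sqrt n$ and $\liminf v>0$, then $\dfrac{\|\bA^k\|^2}{kb^{2k}}\to\infty$ in probability.
\end{itemize}
\end{Th}

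When $k$ has order exactly $\sqrt{n/\log n}$, the ratio is bounded in probability by Corollary \ref{cor}. We do not identify its limit.

\section{Proof of Theorem \ref{th1}}

The matrix $\bA$ is unitarily conjugate to $\bV\bU\bT$, and all the statements are homogeneous. In all the proofs we therefore take $\bA=\bU\bT$ and $b=1$. We write $x_i:=s_i^2\in[0,\ka]$.

\subsection{The identities}
Let $\rho_r$ be the irreducible polynomial representation of $\mathrm{GL}_n(\C)$ indexed by $(k-r,1^r)$, and let $d_r$ be its dimension. It extends to all matrices, and we choose the inner product so that $\rho_r(\bB^*)=\rho_r(\bB)^*$. The Murnaghan--Nakayama rule \cite{Mac} and Schur orthogonality give
\begin{gather}
\Tr\bB^k=\sum_{0\le r<k\wedge n}(-1)^r\Tr\rho_r(\bB),\label{MN}\\
\E\big[\Tr(\rho_r(\bU)X)\,\overline{\Tr(\rho_{r'}(\bU)X')}\big]=\begin{cases}\Tr(XX'^*)/d_r&\text{if }r=r',\\0&\text{otherwise.}\end{cases}\label{orth}
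\end{gather}
Taking $\bB=\bU\bT$ proves the identity in \eqref{exact2}.

Now take $\bB=\bA(\bI+tE_{ij})$ in \eqref{MN}, with $E_{ij}$ a matrix unit, and differentiate at $t=0$. If $\rho'_r$ is the derived representation,
$$k\,(\bA^k)_{ji}=\sum_r(-1)^r\Tr\big(\rho_r(\bU)\rho_r(\bT)\rho'_r(E_{ij})\big).$$
We have $\rho_r'(E_{ij})^*=\rho_r'(E_{ji})$. In the representation of highest weight $\lam$, the Casimir element $\sum_{i,j}E_{ij}E_{ji}$ acts as the scalar $\sum_i\lam_i(\lam_i+n+1-2i)$. For $\lam=(k-r,1^r)$, this scalar is $k(n+k-1-2r)$. So \eqref{orth} yields
$$k^2\sum_{i,j}\E[|(\bA^k)_{ji}|^2]=\sum_rk(n+k-1-2r)\vfi_r,$$
which is the identity in \eqref{exact1}.

\subsection{The inequalities}
The weights in \eqref{exact1} are positive and sum to $n$, so it is enough to bound each $\vfi_r$. Let $\bH:=\bU\bT^2\bU^*$. By Schur's lemma, $\E\rho_r(\bH)$ is the scalar $\vfi_r$. We evaluate it on the highest weight vector $(\mathbf e_1\wedge\cdots\wedge\mathbf e_{r+1})\otimes\mathbf e_1^{\otimes(k-r-1)}$ and use the inequalities of Hadamard and H\"older:
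$$\vfi_r=\E\big[\bH_{11}^{k-r-1}\det(\bH_{ij})_{i,j\le r+1}\big]\le\E\big[\bH_{11}^{k-r}\bH_{22}\cdots\bH_{r+1,r+1}\big]\le\E\bH_{11}^k=\vfi_0.$$
Next, $k!\,\chi_{(k)}(\bT^2)$ is the sum, over the permutations of $k$ points, of the product over the cycles of $\Tr\bT^{2\ell}$, where $\ell$ is the length of the cycle. As $\Tr\bT^{2\ell}\le n\ka^{\ell-1}$, this sum is at most $\prod_{j=0}^{k-1}(n+j\ka)$, with equality when $\bT=\bI$. By the inequality between the geometric and arithmetic means,
$$\vfi_0\le\prod_{j=0}^{k-1}\frac{n+j\ka}{n+j}\le\prod_{j=0}^{k-1}\Big(1+\frac{j(\ka-1)}n\Big)\le\Big(1+\frac{(k-1)(\ka-1)}{2n}\Big)^k.$$

\subsection{The asymptotics}
Let $\mathsf h_j,\mathsf e_j,\mathsf p_j$ be the complete, elementary and power sum symmetric polynomials. Pieri's rule can be written
$$1+(u+w)\sum_{a,r\ge0}\chi_{(a+1,1^r)}(\bT^2)\,u^aw^r=\prod_i\frac{1+wx_i}{1-ux_i}.$$
Apply $\sum_ix_i\partial_{x_i}$ and divide by $u+w$. For $a+r+1=k$, we get
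\begin{equation}\label{euler}
k\,\chi_{(a+1,1^r)}(\bT^2)=\sum_ix_i\,\mathsf h_a(x^{+i})\,\mathsf e_r(x^{-i}),
\end{equation}
where $x^{+i}$ and $x^{-i}$ are the list $(x_1,\ldots,x_n)$ with $x_i$ respectively repeated and removed.

Let $y\in[0,2\ka]^m$ have mean $1$ and variance $v'$. Let $g_j$ be $\mathsf h_j(y)$ (upper signs below) or $\mathsf e_j(y)$ (lower signs). Newton's identities read $(j+1)g_{j+1}=\sum_{i=0}^j(\pm1)^i\mathsf p_{i+1}(y)g_{j-i}$, and $\mathsf p_{i+1}(y)\le m(2\ka)^i$. By induction on $1\le j\le cm$, they give $0<g_{j-1}/g_j\le2j/m$ and
$$\frac{(j+1)g_{j+1}}{mg_j}=1\pm(1+v')\frac{g_{j-1}}{g_j}+O\Big(\frac{j^2}{m^2}\Big).$$
In particular $g_{j-1}/g_j=j/m+O(j^2/m^2)$. We insert this in the display, multiply over $j$, and compare with the list $(1,\ldots,1)$:
$$\frac{g_j(y)}{g_j(1,\ldots,1)}=\exp\Big(\pm\frac{v'j^2}{2m}+O\Big(\frac jm+\frac{j^3}{m^2}\Big)\Big).$$
The lists $x^{\pm i}$ have mean $1+O(1/n)$ and variance $v+O(1/n)$. After rescaling them, and since $a^2-r^2=k(k-1-2r)+O(k)$, formula \eqref{euler} gives
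$$\vfi_r=\exp\Big(\frac\theta k(k-1-2r)+O\Big(\frac kn+\frac{k^3}{n^2}\Big)\Big).$$
Now \eqref{sinh} follows from $\sum_{r<k}e^{\theta(k-1-2r)/k}=\sinh\theta/\sinh(\theta/k)$ and $n+k-1-2r=ne^{O(k/n)}$.\hfill$\square$

\section{Proof of Theorem \ref{th2}}\label{sec4}

In this section the constants are universal. Set $N:=kp$ and $\alpha_j:=\frac1n\sum_ix_i^j$, so that $\alpha_j\le\ka^{(j-1)_+}$. If $n<100N$, the trivial bound $n\ka^N\le n\exp(100\ka N^2/n)$ is enough. We thus suppose that $n\ge100N$.

\subsection{Gluings}
We have
$$\Tr[(\bA^k(\bA^k)^*)^p]=\sum_{i_1,\ldots,i_p}\ \sum_{j_1,\ldots,j_p}\ \prod_{a\in\mathbb Z/p\mathbb Z}(\bA^k)_{i_aj_a}\overline{(\bA^k)_{i_{a+1}j_a}},$$
and each entry of $\bA^k$ is a sum of products of $k$ \emph{letters} $u_{ij}s_j$. Draw a letter, conjugated or not, as a directed path with two sides. Its \emph{row side} goes from the row index to a midpoint, and its \emph{column side} goes from the midpoint to the column index. The whole product is then the boundary of a polygon with $4N$ sides. This boundary consists of $2p$ directed \emph{runs} of $2k$ sides each. The $p$ sources $i_a$ and the $p$ sinks $j_a$ will be called \emph{turning} corners, and the other corners \emph{straight}.

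A \emph{gluing} is a pairing of the sides, two paired sides being identified tail to tail and head to head. It produces a directed graph with $2N$ edges, whose vertices are classes of corners. This graph is connected, so it has $2N+1-h$ vertices for some $h\in\{0,\ldots,2N\}$, which we call the \emph{excess}. For later use, we make the same definitions for two polygons having $2p$ runs in total. In that case connectedness is an assumption.

\begin{lem}\label{count}
For one or two polygons, the number of connected gluings with excess $h$ is at most $C^{p+h}k^{p-1}N^{2h}/h!$.
\end{lem}

\begin{proof}
(i) \emph{Reduction.} A vertex is \emph{trivial} if it consists of exactly two straight corners. Mark all the corners of the non-trivial vertices. They cut the boundary into directed \emph{arcs}. At a trivial vertex, the two incoming sides are paired together, and so are the two outgoing sides. Hence the gluing matches each arc with another arc of the same length. Let $E$ be the number of pairs of arcs. Shrinking each arc to a single side gives the \emph{reduced gluing}, in which we keep track of the turning corners and of a root source on each polygon. There are $2N-E$ trivial vertices, so the reduced gluing has $E+1-h$ vertices. The original gluing is determined by the reduced one and by $E$ lengths.

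(ii) \emph{Size of the reduced gluing.} Let $V_1$ be the number of vertices containing a turning corner, and $V_0$ the number of the other non-trivial vertices. A vertex made of straight corners has an even number of them, because its incoming sides are paired. As $2E-2p$ straight corners are marked,
\begin{equation}\label{V0}V_0\le(2E-2p)/4.\end{equation}
Let $\Gamma$ be the multigraph with one node for each run and one edge for each pair of arcs, and let $\gamma\ge1$ be its number of components. We claim that
\begin{equation}\label{V1}V_1\le2p+1-\gamma.\end{equation}
To see this, detach the runs from each other, so that they have $4p$ endpoints, and glue their sides. The resulting graph has $\gamma$ components. Each of its vertices contains an even number of endpoints, since an even number of side extremities meet there. So at most $2p$ vertices contain endpoints. Now restore the turning corners one at a time. The final graph is connected, so at least $\gamma-1$ of these steps merge two distinct vertices. This proves \eqref{V1}.

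Since $V_0+V_1=E+1-h$, we obtain $E\le3p+2h-2\gamma$.

(iii) \emph{The lengths.} The lengths of the arcs of a run add up to $2k$. By removing leaves one after the other, we see that the lengths on a spanning forest of $\Gamma$ are determined by the remaining
\begin{equation}\label{D}D:=E-2p+\gamma\le p+2h-\gamma\end{equation}
lengths. These are positive integers with sum at most $2N$. With $y:=3N/(p+h)\ge1$, the number of choices is at most
\begin{equation}\label{lengths}\binom{2N}{D}\le y^D\frac{(p+h)^D}{D!}\le e^{p+h}y^D\le e^{p+h}y^{p+2h-1}.\end{equation}

(iv) \emph{The reduced gluings.} Given $E$, there are at most $2E\cdot4^E$ choices for the perimeters $\ell_i$ of the reduced polygons and for their turning corners. Let $\bW=\mathbf G+\mathbf G^{\mathsf T}$, where $\mathbf G$ is an $E\times E$ matrix of independent real standard Gaussian variables. By Wick's formula, $\E\prod_i\Tr\bW^{\ell_i}=2^E\sum E^{\#\text{vertices}}$. The sum runs over all the pairings of the sides, with either orientation allowed for each pair. This expectation is at most $E^2\,\E\|\bW\|^{2E}\le(CE)^E$, by the standard tail bound for the norm of a Gaussian matrix. So at most $C^EE^h$ terms have $E+1-h$ vertices.

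Summing over $E\le3p+2h$, we find at most
$$C^{p+h}(p+h)^hy^{p+2h-1}\le (9C)^{p+h}k^{p-1}N^{2h}(p+h)^{-h}$$
gluings, and $(p+h)^h\ge h!$.
\end{proof}

\subsection{The weights}
We integrate with Proposition \ref{wg}. This gives a sum over two pairings $\sigma,\tau$ of the $2N$ letters. We regard $(\sigma,\tau)$ as the gluing in which $\sigma$ pairs the row sides and $\tau$ the column sides. The vertices made of midpoints are the cycles of $\sigma\cup\tau$; write $N-d$ for their number. Let $V$ be the number of the other vertices, which we call \emph{index vertices}. Each index vertex $\omega$ carries one free index. Summing over it gives $\Tr\bT^{2j(\omega)}=n\alpha_{j(\omega)}$, where $j(\omega)$ is the number of edges pointing to $\omega$. Thus
\begin{equation}\label{Psi}
\frac1n\E\Tr[(\bA^k(\bA^k)^*)^p]=\Psi_p(n),\qquad\Psi_p(z):=\frac1z\sum_{\sigma,\tau}\wg_z(\sigma,\tau)\,z^{V}\prod_\omega\alpha_{j(\omega)}.
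\end{equation}
We have $\sum_\omega j(\omega)=N$. Moreover $j(\omega)=0$ for at most $p$ vertices, since such a vertex contains only sources. Hence $0\le\sum_\omega(j(\omega)-1)_+\le N-V+p$. By the definition of the excess, $V-N-d=1-h$, that is, $d+(N-V+p)=p+h-1$. Lemma \ref{wgbound} now shows that for complex $z$ with $|z|\ge100N$, the contribution of $(\sigma,\tau)$ to $\Psi_p(z)$ has modulus at most
\begin{equation}\label{weight}
2|z|^{-h}100^d\ka^{N-V+p}\le2|z|^{-h}(100\ka)^{p+h-1}.
\end{equation}
Summing over $h$ with Lemma \ref{count}, we get
\begin{equation}\label{complex}
|\Psi_p(z)|\le C^p(\ka k)^{p-1}\exp(C\ka N^2/|z|)\qquad(|z|\ge100N).
\end{equation}
The theorem is the case $z=n$.\hfill$\square$

\section{Proof of Theorem \ref{th3}}

From now on, the constants may depend on $\ka_0$. We set $R:=\|\fa^k\|^2/k$.

\subsection{Proof of (i)}
We shall compare all dimensions at once, by means of the following variant of the interpolation argument of \cite{CGTV,CGV}. The classical polynomial inequalities used in this section can be found in \cite{BE}.

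\begin{lem}\label{interp}
Let $q\ge1$ be an integer, $B\ge1$ and $r>0$. Let $\Phi(t)=\sum_h\phi_ht^h$ be holomorphic and bounded by $B^q$ on $\{|t|\le r\}$. Suppose that $|\Phi(k^2/m)|\le1$ for all integers $m\ge k^2/r$. Then
$$|\phi_h|\le\frac4{(2h)!}\Big(\frac{8Bq^2}r+\frac{16q^4}{k^2}\Big)^h\qquad(0\le h\le q).$$
\end{lem}

\begin{proof}
Let $\varrho:=\min(r/(2B),k^2/(4q^2))$ and $P(t):=\sum_{h\le q}\phi_ht^h$, and let $S$ be the maximum of $|P|$ on $[0,\varrho]$. By Cauchy's estimates, $|\Phi-P|\le1$ on this interval. Each of its points is within $\varrho^2/k^2$ of some $k^2/m\le\varrho$, where $|P|\le2$. By A.~Markov's inequality, $|P'|\le2q^2S/\varrho$ on $[0,\varrho]$. Hence $S\le2+S/2$, so $S\le4$. V.~Markov's inequality then gives $|P^{(h)}(0)|\le4(2q^2/\varrho)^h/(2h-1)!!$, and we divide by $h!$.
\end{proof}

\noindent\emph{Step 1: independent singular values.} For $m\ge1$, let $\bT_m\ge0$ be an $m\times m$ diagonal matrix whose squared entries are independent with law $\mu$. Let $\bU_m$ be an independent Haar unitary matrix and put $\bY_m:=\frac1k(\bU_m\bT_m)^k((\bU_m\bT_m)^k)^*$. We claim that
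\begin{equation}\label{parking}\E\|\bA^k\|^{2p}\le\E\Tr[(\bA^k(\bA^k)^*)^p]\le n\,k^p\,\E\Tr\bY_n^p.\end{equation}
The middle term is a symmetric function of $s_1,\ldots,s_n$. As a function of a complex variable $s_i$, it is subharmonic, and it is radial by invariance of the Haar measure. It is thus nondecreasing in each $s_i\ge0$. Suppose that $s_1\ge\cdots\ge s_n$, and write $\bT_n=\diag(s_{I_1},\ldots,s_{I_n})$ with independent uniform indices. Their increasing rearrangement satisfies $I_{(j)}\le j$ for all $j$ with probability $(n+1)^{n-1}/n^n\ge1/n$, by the enumeration of parking functions \cite{KW}. On this event $s_{I_{(j)}}\ge s_j$ for all $j$, and \eqref{parking} follows.

For $m\ge100N$, we have $\frac{k^p}m\E\Tr\bY_m^p=\widetilde\Psi_p(m)$, where $\widetilde\Psi_p$ is obtained from \eqref{Psi} by replacing $z^V\prod_\omega\alpha_{j(\omega)}$ with
$$\sum_\pi z(z-1)\cdots(z-\#\pi+1)\prod_{\beta\in\pi}\alpha_{\sum_{\omega\in\beta}j(\omega)}.$$
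Here $\pi$ runs over the set partitions of the index vertices. This sum has modulus at most
$$\ka^{N-V+p}(|z|+V)^V\sum_\pi(\ka/|z|)^{V-\#\pi}\le\ka^{N-V+p}|z|^Ve^{6\ka N^2/|z|},$$
because $\sum_\pi w^{V-\#\pi}\le\prod_{i<V}(1+iw)$ for $w\ge0$, and $V\le2N$. So \eqref{complex} also holds for $\widetilde\Psi_p$.

Define $\Phi_f(t)$ linearly in the polynomial $f$ by $\Phi_{x^{p-1}}(t):=k^{1-p}\widetilde\Psi_p(k^2/t)$. These are rational functions of $t$. By \eqref{complex}, there is $K=K(\ka_0)\ge2$ such that
\begin{equation}\label{K}|\Phi_{x^{p-1}}(t)|\le K^p\qquad\text{for }|t|\le\frac1{100p}.\end{equation}
We can thus expand $\Phi_f(t)=\sum_{h\ge0}\nu_h(f)t^h$. If $\deg f<q$ and $m\ge100qk^2$, then
$$\Phi_f(k^2/m)=\frac km\E\Tr[\bY_mf(\bY_m)].$$

\medskip
\noindent\emph{Step 2: a uniform bound on $\nu_h$.} Let $L:=4K$, and let $f$ have degree less than $q$, with $|f|\le1$ on $[0,L]$. By the extremal property of the Chebyshev polynomials, $|f(x)|\le1+(x/K)^{q-1}$ for all $x\ge0$. So \eqref{K} gives $|\Phi_f(k^2/m)|\le2K$ for $m\ge100qk^2$. By the Bernstein--Walsh inequality, $|f|\le7^q$ on the circle $|x|=L$. The $j$th coefficient of $f$ is thus at most $7^qL^{-j}$ in modulus, and \eqref{K} gives $|\Phi_f(t)|\le2K7^q$ for $|t|\le1/(100q)$. Lemma \ref{interp}, applied to $\Phi_f/(2K)$, yields
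\begin{equation}\label{nu1}
|\nu_h(f)|\le\frac{8K}{(2h)!}\Big(Cq^3\Big(1+\frac q{k^2}\Big)\Big)^h\qquad(h\le q).
\end{equation}

\medskip
\noindent\emph{Step 3: the growth rate of $\nu_h$.} We show that for each $h$,
\begin{equation}\label{nu2}\limsup_{q\to\infty}|\nu_h(x^{q-1})|^{1/q}\le R.\end{equation}
Fix $\eta>0$. In this step only, the constants may depend on $k,\mu,h$ and $\eta$.

Consider deterministic diagonal matrices $\bT'_m\ge0$ whose squared entries lie in the finite support of $\mu$ and have an empirical law tending to $\mu$. They converge strongly, so by the theorem of Collins and Male \cite{CMale}, $\|(\bU_m\bT'_m)^k\|\to\|\fa^k\|$ almost surely. Arguing by contradiction, we deduce that $\E[\|\bY_m\|\mid\bT_m]\le R+\eta/2$ as soon as $m$ is large and the empirical law of $\bT_m^2$ lies in a suitable fixed neighbourhood of $\mu$. The latter condition fails with exponentially small probability. Moreover $\|\bY_m\|$ is a Lipschitz function of $\bU_m$ for the Hilbert--Schmidt norm, uniformly in $m$. Concentration on the unitary group \cite[Theorem 5.17]{Meckes} then gives $\p(\|\bY_m\|>R+\eta)\le e^{-cm}$ for large $m$.

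As $\|\bY_m\|\le\ka^k$, it follows that $0\le\Phi_{x^{q-1}}(k^2/m)\le2k(R+\eta)^q$ for $m\ge Cq$. We apply Lemma \ref{interp} to $\Phi_{x^{q-1}}/(2k(R+\eta)^q)$, with $B=1+K/\eta$ and $r=c/q$. It gives $|\nu_h(x^{q-1})|\le Cq^{4h}(R+\eta)^q$ for $q\ge h$, whence \eqref{nu2}.

\medskip
\noindent\emph{Step 4: combining the two bounds.} By \eqref{nu2}, the function $S_h(z):=\sum_{j\ge0}\nu_h(x^j)z^{-j-1}$ is holomorphic on $\{|z|>R\}$. Let $z$ be non-real and $\delta:=\min(1,|\operatorname{Im}z|)$. Expand $(z-x)^{-1}=\sum_ja_j(z)P_j(x)$ in the Chebyshev polynomials $P_j$ of $[0,L]$. This function of $x$ is holomorphic and bounded by $2/\delta$ on the strip $|\operatorname{Im}x|\le\delta/2$, so $|a_j(z)|\le4\delta^{-1}e^{-c\delta j}$. By \eqref{nu1}, the series $\sum_ja_j(z)\nu_h(P_j)$ is holomorphic off the real axis.

For large $|z|$, the partial sums of the Chebyshev and Taylor expansions of $(z-x)^{-1}$ are exponentially close on $[0,L]$, while \eqref{nu1} is polynomial in $q$. So this series equals $S_h(z)$ for large non-real $z$, and then for all non-real $z$ with $|z|>R$.

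We use \eqref{nu1} for $P_j$ with $q=j+h+1$. Since $(h+1)^{2h}\le e^{h+1}(2h)!$ and $(1+\frac j{h+1})^{4h}\le(C/\delta)^{4h}e^{c\delta j/2}$, we obtain
$$|S_h(z)|\le(C/\delta)^{4h+2}\,Q_h^h,\qquad Q_h:=(h+1)\Big(1+\frac{h+1}{k^2}\Big).$$
We may assume that $\eps\le1$. Let $|z_0|=R+\eps$. By subharmonicity, $\log|S_h(z_0)|$ is at most the mean of $\log|S_h|$ on the circle $|z-z_0|=\eps/2$. The mean of $\log(1/\delta)$ on this circle is bounded in terms of $\eps$ only. Hence $|S_h(z_0)|\le C_\eps^{h+1}Q_h^h$, and Cauchy's formula gives
\begin{equation}\label{nu3}|\nu_h(x^{p-1})|\le(R+\eps)^p\,C_\eps^{h+1}Q_h^h.\end{equation}
The constant $C_\eps$ depends only on $\eps$ and $\ka_0$: Step 3 was used only to know where $S_h$ is holomorphic.

\medskip
\noindent\emph{Step 5: conclusion.} Let $t:=k^2/n$ and $(k^2+p)p\le cn$, with $c$ small. For $h<p$, we have $C_\eps Q_ht\le C_\eps p(k^2+p)/n\le1/2$, and we use \eqref{nu3}. For $h\ge p$, \eqref{K} gives $|\nu_h(x^{p-1})|t^h\le K^p(100pt)^h$, and $100Kpt\le\eps$. Therefore
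$$\frac kn\E\Tr\bY_n^p=\Phi_{x^{p-1}}(t)\le2C_\eps(R+\eps)^p+2\eps^p.$$
Together with \eqref{parking}, this proves (i).\hfill$\square$

\subsection{Proof of (ii)}
We come back to the deterministic matrix $\bT$. Set $t:=k^2/n$ and
$$Z_p:=\frac{\Tr[(\bA^k(\bA^k)^*)^p]}{nk^{p-1}},\qquad\text{so that}\qquad\Big(\frac{\|\bA^k\|^2}{k}\Big)^{p-1}Z_1\ge Z_p.$$

\begin{lem}\label{var}
If $n\ge200kp$, then $\Var Z_p\le C^pe^{Ctp^2}\,k/n$.
\end{lem}

\begin{proof}
Expand $(nk^{p-1})^2\E Z_p^2$ as in Section \ref{sec4}, with two polygons. The bound \eqref{weight} and Lemma \ref{count} apply to the connected gluings, with $2p$ in place of $p$. These gluings thus contribute at most $C^pnk^{2p-1}e^{Ctp^2}$, as required.

The other gluings are the pairs of gluings of one polygon. They also index the expansion of $(nk^{p-1}\E Z_p)^2$. If $\lam,\lam'$ are their types, the only difference between the two expansions is that $\wg_n(\lam\cup\lam')$ is replaced by $\wg_n(\lam)\wg_n(\lam')$. By \eqref{moeb}, these numbers differ by at most $C\,100^{d+d'}n^{-2N-d-d'}N/n$. Summing as for \eqref{complex}, the contribution to $\Var Z_p$ is at most $C^pe^{Ctp^2}N/n$, and $N\le2^pk$.
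\end{proof}

By \cite{HL}, the law of $\fa^k(\fa^k)^*$ is the free multiplicative power $\mu^{\boxtimes k}$. Let $\mathcal M_p$ be its $p$th moment. We need the asymptotics of \cite{Kargin} uniformly in $\mu$, so we derive them. The function $\sum_{j\ge1}\alpha_jz^j=z+(1+v)z^2+\cdots$ is bounded by $1$ for $|z|\le1/(2\ka_0)$. It is therefore invertible near $0$ on a disc depending only on $\ka_0$, and the $S$-transform of $\mu$ satisfies $S(w)=\exp(-vw+O(w^2))$ uniformly. The $S$-transform of $\mu^{\boxtimes k}$ is $S^k$. By Lagrange inversion, $p\mathcal M_p$ is the coefficient of $w^{p-1}$ in $(1+w)^pS(w)^{-kp}$. With $w=\zeta/k$, this gives, for large $k$,
$$\frac{\mathcal M_p}{k^{p-1}}=\frac1{2\pi ip}\oint_{|\zeta|=1/(v+\eps)}\exp\big(pv\zeta+O_\eps(p/k)\big)\frac{\mathrm d\zeta}{\zeta^p}.$$
Taking $p$th roots and letting $p\to\infty$, we get $R\le(v+\eps)e^{1+O_\eps(1/k)}$. Hence $R\le ev+o(1)$ as $k\to\infty$. The upper bound in (ii) now follows from (i) and Markov's inequality, with $p=\lceil\Lambda\log n\rceil$ and $\Lambda$ a large constant depending on $\eps$ and $\ka_0$.

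For fixed $p$, the same integral gives $k^{1-p}\mathcal M_p=(pv)^{p-1}/p!+o(1)$. Asymptotic freeness, applied to $\bT\otimes\bI_\ell$ as $\ell\to\infty$, shows that $\Psi_p(\infty)=\mathcal M_p$. By \eqref{complex} and the Schwarz lemma in the variable $k^2/z$, we have $\E Z_p=k^{1-p}\mathcal M_p+O_p(t)$. With Lemma \ref{var}, we obtain
\begin{equation}\label{limitmom}
Z_p-\frac{(pv)^{p-1}}{p!}\longrightarrow0\quad\text{in }L^2,\qquad\text{for fixed $p$ and }1\ll k\ll\sqrt n.
\end{equation}
So for each $p\ge2$, with probability tending to one, $\|\bA^k\|^2/k\ge v\,(p^{p-1}/p!)^{1/(p-1)}-\eps$. The coefficient of $v$ tends to $e$ as $p\to\infty$.\hfill$\square$

\subsection{Proof of (iii)}
We need a lower bound on $\E Z_p$ when $tp$ is large. The expansion \eqref{Psi} has signs, but its leading terms can be grouped into nonnegative ones. In this subsection, the constants may also depend on a positive lower bound for $v$.

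\begin{lem}\label{lower}
If $p$ is even, $4\le k\le\sqrt n$ and $n\ge100kp$, then
$$\E Z_p\ge t\,(c\,tp)^{p/2}-C^pe^{Ctp^2}/k.$$
\end{lem}

\begin{proof}
We use the notation of the proof of Lemma \ref{count}. Call a gluing \emph{generic} if each turning corner is a vertex by itself and all the other non-trivial vertices have four corners. This means that \eqref{V0} is an equality and that $V_1=2p$. Equivalently, $D=p+2h-1$ in \eqref{D}. A generic gluing has $\gamma=1$ and $V_0=p+h-1$.

(i) \emph{Negligible gluings.} For a non-generic gluing, $D\le p+2h-2$, so we gain a factor $1/y\le(p+h)/k$ in \eqref{lengths}. Consider next a generic gluing with an arc of length $1$. The graph $\Gamma$ is bipartite, as conjugated letters are paired with non-conjugated ones. So the length carried by a bridge of $\Gamma$ is a multiple of $2k$, and our arc is not a bridge. We choose it in at most $E$ ways and use a spanning tree which avoids it. This gains a factor $E/y$. By \eqref{weight}, these two families contribute at most $C^pe^{Ctp^2}/k$ to $\E Z_p$, in total absolute value.

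(ii) \emph{Grouping the others.} Let $\mathcal G_h$ be the set of generic gluings with excess $h$ and $\sigma=\tau$. Their non-trivial vertices are index vertices, and their arcs have even lengths. Take such a gluing and a set $J$ of its four-corner vertices. Move all the corners of the vertices of $J$ forward by one side along their runs. Each length changes by at most $1$, and paired arcs change in the same way. We thus get a generic gluing $(\sigma',\tau')$, with the same reduced gluing, in which $J$ is the set of non-trivial vertices made of midpoints. This construction is injective. Moving backward shows that it produces every generic gluing of \eqref{Psi} with no arc of length $1$.

The type of $(\sigma',\tau')$ has $|J|$ parts equal to $2$ and the others equal to $1$, and $\prod_\omega\alpha_{j(\omega)}=(1+v)^{V_0-|J|}$. By \eqref{moeb}, its contribution to $\Psi_p(n)$ is
$$n^{-h}\big((-1)^{|J|}(1+v)^{V_0-|J|}+O(C^{p+h}N/n)\big).$$
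The main terms add up, over all $J$, to $n^{-h}v^{V_0}$. Since $N/n\le p/k$, we conclude that
\begin{equation}\label{positive}
\E Z_p=\sum_hv^{p+h-1}\,t^h\,\frac{\#\mathcal G_h}{k^{p+2h-1}}+O(C^pe^{Ctp^2}/k).
\end{equation}

(iii) \emph{Many generic gluings.} We now count lengths in letters. Cut all the runs at the same three places, into four pieces of at least $s:=\lfloor k/4\rfloor$ letters. Given permutations $\pi_1,\ldots,\pi_4$ of $\mathbb Z/p\mathbb Z$, pair the $l$th piece of the $a$th non-conjugated run with the $l$th piece of the $\pi_l(a)$th conjugated run. Take $\pi_1(a)=a-1$ and $\pi_4=\mathrm{id}$, so that each turning corner is a vertex by itself. The vertices at the $l$th cut correspond to the cycles of $\pi_l^{-1}\pi_{l+1}$. So the gluing is generic if these three permutations are involutions.

Let the first of them be any of the $(p-1)!!\ge(p/e)^{p/2}$ involutions without fixed points. The other two can then be found, because every permutation is a product of two involutions. The resulting reduced gluings are distinct, as the first involution can be read from the first marked straight corner of each run. They satisfy $p+h-1=V_0\le3p/2$, that is, $h\le p/2+1$.

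Fix one of them. Its arcs have at least $s$ letters, and each run has at most four arcs. To a vector in $\{0,\ldots,s-1\}^E$, indexed by the pairs of arcs, associate its $2p$ sums along the runs. As $\Gamma$ is bipartite, one of these sums is determined by the others. So at least $s^E/(4s)^{2p-1}$ vectors have the same sums. Subtract one of these vectors from all of them, and add the differences to the initial lengths. We obtain at least $4^{-2p}s^{p+2h-1}\ge c^pk^{p+2h-1}$ positive assignments with the correct sums, and as many elements of $\mathcal G_h$.

Since $t\le1$, each of our reduced gluings thus contributes at least $c^pt^{p/2+1}$ to the sum in \eqref{positive}. All the other terms of that sum are nonnegative.
\end{proof}

Under the hypotheses of (iii), we have $t\le1$ and $t\log n\to\infty$. Fix a large $\Lambda$, and let $p$ be the least even integer with $tp\ge\Lambda$. Then $p=o(\log n)$ and $tp\le\Lambda+2$, so $C^pe^{Ctp^2}=n^{o(1)}$, whereas $k=n^{1/2+o(1)}$. By Lemma \ref{var}, the variances of $Z_1$ and $Z_p$ tend to $0$. By Theorem \ref{th1}, $\E Z_1\le C$. By Lemma \ref{lower} and $t\ge1/p\ge2^{-p}$, we have $\E Z_p\ge(c\Lambda)^{p/2}-o(1)$. Hence, with probability tending to one,
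$$\frac{\|\bA^k\|^2}{k}\ge\Big(\frac{Z_p}{Z_1}\Big)^{1/(p-1)}\ge c\sqrt\Lambda,$$
where $c$ does not depend on $\Lambda$. This proves (iii).\hfill$\square$

\section{Appendix: Weingarten calculus}

The union of two pairings $\sigma,\tau$ of a set of size $2N$ consists of cycles, of lengths $2\lam_1,2\lam_2,\ldots$ The partition $\lam$ of $N$ is the \emph{type} of $(\sigma,\tau)$. We set
$$d(\lam):=\sum_j(\lam_j-1),\qquad\moeb(\lam):=\prod_j(-1)^{\lam_j-1}\operatorname{Cat}_{\lam_j-1},$$
where $\operatorname{Cat}_i$ is the $i$th Catalan number. In the next statement, the integration formula and the limit are from \cite{CS}. The relation \eqref{rec} is \cite[Proposition 2.2]{CMat} and its orthogonal version \cite[Section 4]{CMat}, written in terms of types.

\begin{propo}\label{wg}
Let $\bU=[u_{ij}]$ be an $n\times n$ Haar unitary ($\iota=0$) or Haar orthogonal ($\iota=1$) matrix, with $n\ge2N$. Then
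$$\E\big[u_{i_1j_1}\cdots u_{i_Nj_N}\overline{u_{i_{N+1}j_{N+1}}}\cdots\overline{u_{i_{2N}j_{2N}}}\big]=\sum_{\sigma,\tau}\wg_n(\sigma,\tau).$$
The sum runs over the pairings of $\{1,\ldots,2N\}$ such that $i$ is constant on the pairs of $\sigma$ and $j$ on those of $\tau$. In the unitary case, each pair must join a conjugated factor to a non-conjugated one. The function $\wg_z(\sigma,\tau)=\wg_z(\lam)$ depends only on the type and is rational in $z$, and $z^{N+d(\lam)}\wg_z(\lam)\to\moeb(\lam)$ as $z\to\infty$. Finally, $\wg_z(\emptyset)=1$, and for every $\ell\ge1$ and every partition $\lam$,
\begin{multline}\label{rec}
(z+\iota(\ell-1))\wg_z(\ell,\lam)=\mathbf 1_{\ell=1}\wg_z(\lam)-\sum_{i=1}^{\ell-1}\wg_z(i,\ell-i,\lam)\\-(1+\iota)\sum_j\lam_j\wg_z(\ell+\lam_j,\lam\setminus\lam_j).
\end{multline}
\end{propo}

The estimates of \cite{CMat} compare $\wg_n$ with its limit when $N$ is at most a fractional power of $n$. We can afford to lose a factor $C^{d(\lam)}$, and this allows $N$ to be proportional to $n$.

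\begin{lem}\label{wgbound}
Let $\lam$ be a partition of $N$ and $d=d(\lam)$. For both groups and all complex $z$ with $|z|\ge100N$, we have $|\wg_z(\lam)|\le2\cdot100^d|z|^{-N-d}$ and
\begin{equation}\label{moeb}|z^{N+d}\wg_z(\lam)-\moeb(\lam)|\le400\cdot100^d\,N/|z|.\end{equation}
\end{lem}

\begin{proof}
The second bound follows from the first one and the Schwarz lemma in the variable $1/z$. It is enough to prove the first one away from the finitely many possible poles.

Let $g(\ell):=\max(\ell^{-2},1/N)$. This function is nonincreasing, $g(1)=1$ and $\sum_{\ell\le N}g(\ell)\le3$. Also $g(\ell-i)\le4g(\ell)$ for $i\le\ell/2$. Hence, for $\ell\le N$,
$$\sum_{i=1}^{\ell-1}g(i)g(\ell-i)\le24g(\ell),\qquad g(\ell+\ell')\le Ng(\ell)g(\ell').$$
For a partition $\lam$ of $m\le N$, put $w(\lam):=|z|^{-m}(100/|z|)^{d(\lam)}\prod_jg(\lam_j)$. Let $X_m$ be the maximum of $|\wg_z(\lam)|/w(\lam)$ over these partitions, so that $X_0=1$. If $\lam$ has a part $\ell\ge2$, then \eqref{rec}, applied to this part, gives
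$$0.99|z|\,\frac{|\wg_z(\lam)|}{w(\lam)}\le\Big(\frac{24|z|}{100}+\frac{200N^2}{|z|}\Big)X_m\le0.26|z|X_m.$$
So the maximum is attained at $\lam=(1^m)$. For this partition, \eqref{rec} gives $X_m\le X_{m-1}+200N|z|^{-2}X_m$. Therefore $X_N\le(1-200N/|z|^2)^{-N}\le2$. As $g\le1$, the lemma follows.
\end{proof}

\end{document}
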